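\documentclass[preprint,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\md}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{DBI Lifshitz Inflation with Dynamical Flux: A No-Go Result and a Stable Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four-dimensional action of DBI inflation in a Lifshitz throat is derived with the massive vector field that supports the throat treated as dynamical. Unlike earlier reductions, the result lifts to solutions of the five-dimensional equations through second order in derivatives. It is an Einstein-aether theory with calculable couplings. For every exponent $z>1$, and every gluing of the throat within a general class of Einstein-vector-scalar models, either no flat FRW solution with positive energy exists or the extra scalar is a ghost. A single boundary operator removes the ghost, and the exact threshold for its coefficient is found. In the completed model the inflaton fluctuations do not vanish, and their sound speed is set by the speed of light at the brane. The power spectra and the leading non-Gaussianity are obtained.
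\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Guth} accounts for the observed curvature perturbations, but the identity of the inflaton is unknown. In brane inflation it is the position of a D3-brane in the extra dimensions \cite{brane}. If the brane moves in an AdS throat, its Dirac-Born-Infeld (DBI) action imposes a speed limit, lowers the sound speed and generates equilateral non-Gaussianity \cite{DBI,CHKS}.

Alishahiha, Firouzjahi and Namjoo \cite{AFN} replaced the AdS throat by the Lifshitz geometry \cite{KLM}
\be
ds^2=-r^{2z}\md t^2+r^2\md{\bf x}^2+\frac{\md r^2}{r^2}\,,
\label{lif}
\ee
which we write in units of the curvature radius. Their main result is a four-dimensional action with gravitational part $\frac12M_P^2[{}^{(4)}R+\bar\Omega\,{}^{(3)}R]$. They obtained the standard Friedmann equation for all $z$ and anticipated an additional scalar mode. The perturbations were later solved in \cite{AFKN}. Only one scalar was found to propagate, the inflaton fluctuation was found to vanish, and the sound speed was $c_s^2=(1+\bar\Omega)/\gamma^2$, with $\gamma$ the Lorentz factor of the brane.

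Both papers state that the fields supporting the throat are left unperturbed. These fields, however, contribute to the action at the same order in derivatives as the terms that were kept. Without them even the FRW ansatz violates the five-dimensional Einstein equations when $z\neq1$. Here we include them and obtain the following results.
\begin{enumerate}
\item The complete two-derivative action is Eq.~(\ref{total}). Its couplings are the integrals (\ref{couplings}), which hold for an arbitrary gluing profile.
\item The minimal model fails for every $z>1$. For the pure throat there is no flat FRW solution with positive energy if $z\geq3$. If $1<z<3$ there is an exponentially growing ghost, with squared speed at most $-1/3$. Changing the gluing or adding a Lorentz invariant bulk does not give a healthy model.
\item One boundary operator gives the pure throat a healthy low-energy spectrum if and only if its coefficient satisfies Eq.~(\ref{threshold}).
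\item In the completed model the inflaton propagates with $c_s=r^{z-1}/\gamma$. Its spectrum and non-Gaussianity are given by Eqs.~(\ref{spectra}) and (\ref{fnl}).
\end{enumerate}

Several ingredients are known. For a pure throat with a preferred foliation, the combinations of two-derivative terms that we find have appeared as holographic counterterms \cite{Ross,GHM,CP}. In particular, the values of $\lambda$ and $\alpha/\xi$ in Eq.~(\ref{pure}) agree with Appendix B of \cite{GHM} and are not new. The stability conditions of Einstein-aether and Ho\v{r}ava gravity are due to \cite{JM,BPS}, and inflation in these theories was studied in \cite{ASG,ASU}. Our method is the usual gradient expansion of brane worlds \cite{KS}. To our knowledge, the reduction for a general profile, the no-go result, its repair and the resulting predictions for the Lifshitz brane are new.

Section \ref{setup} describes the background, and section \ref{reduction} contains the dimensional reduction. Section \ref{cosmo} treats the cosmology and the perturbations, and section \ref{summary} discusses the scope of the results. The appendices give the longer calculations and direct five-dimensional checks.

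\section{The Lifshitz Background and its Flux}
\label{setup}

\subsection{The Action}

We work on an interval $y_-\leq y\leq y_+$ with
\begin{align}
S_5={}&\frac1{2\kappa^2}\int\md^5x\sqrt{-G}\left[{}^{(5)}R-\frac Z4F_{MN}F^{MN}-\frac W2B_MB^M-\frac12(\partial X)^2-\cV\right]\nonumber\\
&+\frac1{2\kappa^2}\sum_\pm\int_{y_\pm}\md^4x\sqrt{-\hat g}\,\big[\pm2\cK-U_\pm\big]+\frac{M_0^2}2\int_{y_+}\md^4x\sqrt{-\hat g}\,\hat R\,.
\label{S5}
\end{align}
Here $F=\md B$, and $Z>0$, $W>0$ and $\cV$ are arbitrary functions of any number of scalars $X$. The metric induced at fixed $y$ is $\hat g_{\mu\nu}$, and $\cK_{\mu\nu}$ is its extrinsic curvature. The boundary potentials $U_\pm$ are arbitrary functions of $X$ and $\hat g^{\mu\nu}B_\mu B_\nu$. The term with $M_0^2\geq0$ represents a Lorentz invariant bulk attached to the UV end.

The vacuum is a static solution
\be
ds^2=\md y^2-\tau(y)^2\md t^2+\sigma(y)^2\md{\bf x}^2,\qquad B=-Q(y)\,\tau(y)\,\md t,\qquad X=X(y),
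\label{vac}
\ee
normalized by $\tau=\sigma=1$ at $y_+$. With a prime denoting $\partial_y$, the vector equation is
\be
(\sigma^3E)'=\sigma^3WQ\,,\qquad E\equiv Z\,\frac{(\tau Q)'}{\tau}\,.
\label{proca}
\ee
The profiles may contain a Lifshitz region joined to any other region allowed by (\ref{S5}).

The basic example is the \emph{pure throat} \cite{Taylor}. It has $r=e^y\in[r_0,1]$ and
\begin{gather}
Z=1,\qquad W=3z,\qquad \cV=-(z^2+2z+9),\nonumber\\
\tau=r^z,\qquad\sigma=r,\qquad Q=q\equiv\sqrt{2(z-1)/z},\qquad E=zq\,.
\label{throat}
\end{gather}
The junction conditions, written in Appendix \ref{checks}, hold if $U_\pm=\pm2(z+2)$ and $\partial_QU_\pm=\pm zq$ at $Q=q$. The UV end violates the null energy condition, as is unavoidable when the speed of light varies over a compact space \cite{NEC}. This alone does not decide stability, since the completion of section \ref{completion} has the same vacuum.

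\subsection{The Light Fields}

A constant $GL(4)$ transformation of $x^\mu$ maps (\ref{vac}) to another solution, and only the rotations leave it fixed. There is therefore a family of $16-3=13$ parameters,
\be
\hat g_{\mu\nu}=\sigma^2h_{\mu\nu}-\tau^2u_\mu u_\nu\,,\qquad B_\mu=Q\,\tau\,u_\mu\,,\qquad h_{\mu\nu}\equiv g_{\mu\nu}+u_\mu u_\nu\,,
\label{moduli}
\ee
labelled by a metric $g_{\mu\nu}$ and a unit timelike vector $u^\mu$. These are the light fields.

As in \cite{AFN}, we assume that all other moduli are stabilized, for instance by a Goldberger-Wise scalar \cite{GW}, and we work below the mass gap. Such a scalar is included in (\ref{S5}). Its back-reaction is neglected only when we quote values for the pure throat.

For $u_\mu=-N\delta^0_\mu$, the spatial part of (\ref{moduli}) is $\sigma^2g_{ij}(\md x^i+N^i\md t)(\md x^j+N^j\md t)$. The shift thus has the radial profile $r^2$. The profile $r^{z+1}$ used in \cite{AFN,AFKN} is not a zero mode, which explains the mass term for the shift found in \cite{AFKN}.

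\section{Dimensional Reduction}
\label{reduction}

We now let $g_{\mu\nu}$ and $u^\mu$ depend on $x^\mu$, and decompose
\be
\nabla_\mu u_\nu=-u_\mu a_\nu+K_{\mu\nu}+\omega_{\mu\nu}\,,
\ee
where $a_\mu$ is the acceleration, $K_{\mu\nu}$ is spatial and symmetric, and $\omega_{\mu\nu}$ is spatial and antisymmetric.

\subsection{Matter Action}

The probe brane lies in the Lifshitz region and has no direct coupling to $B_M$. Its induced metric is $\hat g_{\mu\nu}+\partial_\mu y\,\partial_\nu y$. The matrix $\hat g_{\mu\nu}$ has inverse $\sigma^{-2}h^{\mu\nu}-\tau^{-2}u^\mu u^\nu$, and $\sqrt{-\hat g}=\tau\sigma^3\sqrt{-g}$. We adopt the phenomenological Chern-Simons term and potential of \cite{AFN}, together with their field $\md\phi=\sqrt{T_3}\,r^{(1-z)/2}\md r$. The Lagrangian is then $\sqrt{-g}\,P$, with
\be
P=-\frac1f\left(\sqrt{1-f\left[(u^\mu\partial_\mu\phi)^2-c^2h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right]}-1\right)-V(\phi)\,.
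\label{P}
\ee
Here $f^{-1}=T_3r^{z+3}$, and $c(\phi)=r^{z-1}$ is the speed of light at the brane. We count $P$ as second order in derivatives, as the Friedmann equation requires.

\subsection{Gravitational Action}

Choose the gauge $G_{y\mu}=0$, which can always be reached on an interval. The only remaining terms with an odd number of derivatives $\partial_\mu$ contain $B_y$. This field has no $y$-derivative in the action and can be eliminated. The part of the bracket in (\ref{S5}) that involves it is
\be
-\frac Z2\,\hat g^{\mu\nu}(B_\mu'-\partial_\mu B_y)(B_\nu'-\partial_\nu B_y)-\frac W2B_y^2\,.
\ee
On (\ref{moduli}) one has $Z\hat g^{\mu\nu}B'_\nu=Eu^\mu/\tau$. After an integration by parts, the terms with $B_y$ are $-B_yEK/\tau-\frac12WB_y^2$ at leading order, where $K=\nabla_\mu u^\mu$. Hence
\be
B_y=-\frac{EK}{\tau W}\,,\qquad\text{which contributes}\qquad+\frac{E^2}{2W}\frac{K^2}{\tau^2}\,.
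\label{By}
\ee
In an expanding universe the vector field therefore acquires a radial component.

Once $B_y$ is eliminated, the action is a series $S_{(0)}+S_{(2)}+\dots$ in even powers of $\partial_\mu$. The functional $S_{(0)}$ is stationary on the family (\ref{moduli}). It also vanishes there, because it is proportional to $\sqrt{-g}$ and the scale of $g_{\mu\nu}$ is one of the parameters.

By the stabilization assumption, the Hessian of $S_{(0)}$ is invertible transverse to this family and to the gauge orbits. The transverse equations then determine corrections of order $\partial^2$ to (\ref{moduli}), which change the action only at order $\partial^4$. The remaining equations are those of $S_{(2)}$ evaluated on (\ref{moduli}). Thus $S_{(2)}$ is the complete two-derivative action, and its solutions lift to five dimensions through this order.

Define
\be
\cR\equiv{}^{(4)}R-K_{\mu\nu}K^{\mu\nu}+K^2-\omega_{\mu\nu}\omega^{\mu\nu}\,.
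\ee
For $\omega_{\mu\nu}=0$ this is ${}^{(3)}R$ up to a divergence. Appendix \ref{gdr} shows that, up to divergences,
\begin{align}
\hat R&=\frac{K_{\mu\nu}K^{\mu\nu}-K^2}{\tau^2}+\frac{\cR}{\sigma^2}+\frac{\tau^2}{\sigma^4}\,\omega_{\mu\nu}\omega^{\mu\nu}\,,\label{Rhat}\\
-\frac14F_{\mu\nu}F^{\mu\nu}&=Q^2\left(\frac{a_\mu a^\mu}{2\sigma^2}-\frac{\tau^2}{\sigma^4}\,\omega_{\mu\nu}\omega^{\mu\nu}\right).\label{Fhat}
\end{align}
We combine (\ref{By}), (\ref{Rhat}) and (\ref{Fhat}), and integrate over $y$ with weight $\tau\sigma^3$. The total action is
\be
S=\int\md^4x\sqrt{-g}\left\{\frac{M_P^2}2\left[K_{\mu\nu}K^{\mu\nu}-\lambda K^2+\xi\cR+\alpha\,a_\mu a^\mu+\beta\,\omega_{\mu\nu}\omega^{\mu\nu}\right]+P\right\},
\label{total}
\ee
with
\begin{align}
M_P^2&=M_0^2+\frac1{\kappa^2}\int\md y\,\frac{\sigma^3}\tau\,,&
M_P^2\,\xi&=M_0^2+\frac1{\kappa^2}\int\md y\,\tau\sigma\,,\nonumber\\
M_P^2(1-\lambda)&=\frac1{\kappa^2}\int\md y\,\frac{\sigma^3}\tau\frac{E^2}{2W}\,,&
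M_P^2\,\alpha&=\frac1{\kappa^2}\int\md y\,\tau\sigma\frac{ZQ^2}2\,,\nonumber\\
M_P^2\,\beta&=M_0^2+\frac1{\kappa^2}\int\md y\,\frac{\tau^3}\sigma\,(1-ZQ^2)\,.&&
\label{couplings}
\end{align}
This is an Einstein-aether theory, in which Lorentz invariance is broken spontaneously by $u^\mu$. With several vector fields the same derivation applies, with $Z$ and $W$ replaced by positive matrices.

For the pure throat, let $I_s\equiv\int_{r_0}^1r^{s-1}\md r=(1-r_0^s)/s$ and set $M_0=0$. Then
\be
M_P^2=\frac{I_{3-z}}{\kappa^2},\quad\xi=\frac{I_{z+1}}{I_{3-z}},\quad\lambda=\frac{4-z}3,\quad\alpha=\frac{z-1}z\,\xi,\quad\beta=\frac{2-z}z\frac{I_{3z-1}}{I_{3-z}}\,.
\label{pure}
\ee
The values of $M_P$ and $\xi=1+\bar\Omega$ are those of \cite{AFN}. Their action follows from (\ref{total}) on setting $N^i=\omega_{\mu\nu}=0$ and replacing $\lambda\to1$, $\alpha\to0$. The omitted couplings are of order $z-1$, and no small parameter suppresses them.

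\section{Cosmology and Perturbations}
\label{cosmo}

\subsection{Background Cosmology}

On a flat FRW background with comoving $u^\mu$, one has $K_{\mu\nu}K^{\mu\nu}-\lambda K^2=-3(3\lambda-1)H^2$. Varying the lapse and the scale factor $a(t)$ gives
\be
3\mu M_P^2H^2=\rho\,,\qquad-2\mu M_P^2\dot H=\gamma\dot\phi^2\,,\qquad\mu\equiv\frac{3\lambda-1}2\,,
\label{friedmann}
\ee
where $\gamma=(1-f\dot\phi^2)^{-1/2}$ and $\rho=f^{-1}(\gamma-1)+V$. For the pure throat
\be
\mu=\frac{3-z}2\,.
\label{mu}
\ee
If $\mu>0$, the background solutions of \cite{AFN} carry over with $M_P^2\to\mu M_P^2$. If $\mu\leq0$, there is no solution with $\rho>0$.

\subsection{The Quadratic Action}

A scalar perturbation of $u_\mu$ is twist-free, so we can choose the time coordinate such that $u_\mu=-N\delta_\mu^0$. We write
\be
N=1+A\,,\qquad g_{ij}=a^2e^{2\psi}\delta_{ij}\,,\qquad\phi=\phi_0(t+\pi)\,,
\ee
with a longitudinal shift. Let $p=k/a$, $\epsilon=-\dot H/H^2$ and
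\be
D\equiv\dot\psi-HA+\epsilon H^2\pi\,,\qquad\Gamma\equiv\frac{3\lambda-1}{\lambda-1}\,.
\ee
Eliminating the shift (Appendix \ref{quad}) gives, with no slow-roll approximation,
\be
\frac{{\cal L}_2}{a^3M_P^2}=\Gamma D^2+\mu\epsilon H^2\left[\gamma^2(\dot\pi-A)^2-c^2p^2\pi^2\right]+p^2\left[\xi\psi^2+2\xi A\psi+\frac\alpha2A^2\right].
\label{L2}
\ee

The lapse is an auxiliary field. Eliminating it leaves a kinetic matrix for $(\psi,\pi)$ with determinant
\be
\frac{\Gamma\cdot\mu\epsilon\gamma^2H^2\cdot\frac12\alpha p^2}{(\Gamma+\mu\epsilon\gamma^2)H^2+\frac12\alpha p^2}\,.
\label{det}
\ee
For $\alpha\neq0$ there are therefore two propagating scalars. At large $p$ one has $A\simeq-2\xi\psi/\alpha$, and the two separate. The field $\pi$ is the inflaton. The field $\psi$ is the fluctuation of the preferred frame, known as the khronon, and has kinetic term $\Gamma\dot\psi^2$. Their speeds are
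\be
c_s^2=\frac{c^2}{\gamma^2}\,,\qquad c_{\rm kh}^2=\frac{\xi(2\xi-\alpha)}{\alpha\,\Gamma}\,.
\label{speeds}
\ee

The tensor modes have the Lagrangian $\frac18a^3M_P^2(\dot h_{ij}^2-\xi p^2h_{ij}^2)$. The vector modes have a kinetic term proportional to $\alpha$ and short-distance speed
\be
c_V^2=\frac{\xi^2-\beta}{2\alpha}\,.
\label{cV}
\ee
The khronon, vector and tensor speeds agree with the general formulas of \cite{JM}.

\subsection{The No-Go Result}

\emph{Every stabilized vacuum of (\ref{S5}) with $Q\not\equiv0$ has $\lambda<1$ and $\alpha>0$. If $\lambda\leq1/3$, it admits no flat FRW solution with $\rho>0$. If $1/3<\lambda<1$, the khronon is a ghost, both in the Minkowski vacuum and at short distances on FRW backgrounds. If in addition $\alpha<2\xi$, the ghost grows exponentially at a rate proportional to $p$.}

To prove this, note that $E\equiv0$ would imply $Q\equiv0$ by Eq.~(\ref{proca}). The integrals for $1-\lambda$ and $\alpha$ in (\ref{couplings}) are therefore strictly positive. The case $\lambda\leq1/3$ is excluded by (\ref{friedmann}). For $1/3<\lambda<1$ one has $\Gamma<0$. The coefficient of $\dot\psi^2$ in Minkowski space is then negative, and so is the determinant (\ref{det}) at large $p$. Finally, $c_{\rm kh}^2<0$ when $\alpha<2\xi$, by (\ref{speeds}).

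The sign of $\lambda-1$ comes from Eq.~(\ref{By}), where the coefficient of $K^2$ is a square divided by a positive mass term. No choice of $Z$, $W$, $\cV$, $U_\pm$ or $M_0$ can reverse it.

For the pure throat with $M_0=0$, the first case is $z\geq3$. For $1<z<3$, Eqs.~(\ref{pure}) and (\ref{speeds}) give
\be
c_{\rm kh}^2=-\frac13\,\frac{1-r_0^{\,z+1}}{1-r_0^{\,3-z}}\leq-\frac13\,.
\label{third}
\ee
For a long throat this tends to $-1/3$, independently of $z$.

A large Lorentz invariant bulk does not dilute the instability. As $M_0\to\infty$ one has $\xi,\lambda\to1$ and $\alpha\to0$, but the ratio that controls the speed stays finite:
\be
c_{\rm kh}^2\to\frac{\lambda-1}\alpha=-\frac z3\,\frac{I_{3-z}}{I_{z+1}}\leq-\frac z3\qquad\text{for all }z>1\,.
\ee

Leaving the radion or other scalars light does not remove the ghost either. At fixed values of these scalars the action is still (\ref{total}). In Minkowski space the lapse multiplies no time derivative in the quadratic action, so the coefficient of $\dot\psi^2$ remains $M_P^2\Gamma<0$. A kinetic matrix with a negative diagonal entry cannot be positive.

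\subsection{A Stable Completion}
\label{completion}

A cure must supply a $K^2$ term from outside the class (\ref{S5}). The simplest one is
\be
S_b=-\frac{M_b^2}2\int_{y_+}\md^4x\sqrt{-\hat g}\,\big(\hat\nabla_\mu\hat u^\mu\big)^2\,,\qquad\hat u_\mu\equiv\frac{B_\mu}{\sqrt{-B_\nu B^\nu}}\,.
\ee
This term has two derivatives, so it leaves the vacuum unchanged and only shifts $\lambda\to\lambda+M_b^2/M_P^2$.

\emph{For the pure throat with $M_0=0$ and any $z>1$, $0<r_0<1$, the conditions that $\mu>0$ and that all light modes have positive kinetic terms and positive squared speeds hold if and only if}
\be
M_b^2>\frac{z-1}3\,M_P^2\,.
\label{threshold}
\ee

Indeed, $\mu>0$ and $\Gamma>0$ hold together exactly when $\lambda>1$, which is (\ref{threshold}). At $\lambda=1$ the khronon speed vanishes. Since $0<\alpha<2\xi$ by (\ref{pure}), the condition $\lambda>1$ makes both speeds in (\ref{speeds}) real and nonzero. It also makes the scalar kinetic matrix positive at every $p$. The tensors are healthy because $\xi>0$.

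It remains to show that $\xi^2>\beta$, that is,
\be
I_{z+1}^2>\frac{2-z}z\,I_{3-z}\,I_{3z-1}\,.
\label{ineq}
\ee
This is immediate for $z\geq2$. For $1<z<2$, the function $\ln(1-r_0^s)$ is concave for $s>0$, and $z+1$ is the mean of $3-z$ and $3z-1$. Hence $(1-r_0^{z+1})^2\geq(1-r_0^{3-z})(1-r_0^{3z-1})$. The inequality (\ref{ineq}) then follows from
\be
z(3-z)(3z-1)-(2-z)(z+1)^2=2(z-1)(1+4z-z^2)>0\,.
\ee
In particular, the completion restores inflationary backgrounds for $z\geq3$.

\subsection{Power Spectra and Non-Gaussianities}

We now take $\lambda>1$. The variation $\delta\pi=\eta$, $\delta\psi=H\eta$, $\delta A=\dot\eta$ leaves $D$ and $\dot\pi-A$ unchanged. Applied to (\ref{L2}), it gives for $k\neq0$
\be
\alpha\,(\dot A+HA)+2\xi D=2\epsilon H^2(\xi-\mu c^2)\,\pi\,.
\label{kh}
\ee
This equation explains the result of \cite{AFKN}. For $\lambda=1$ the shift imposes $D=0$. If also $\alpha=0$, Eq.~(\ref{kh}) reduces to the constraint $(\xi-c^2)\pi=0$ found there. The vanishing of the inflaton fluctuation is thus a consequence of omitting the flux. With the flux included, Eq.~(\ref{kh}) is an evolution equation.

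The comoving curvature perturbation is $\zeta=\psi-H\pi$. It satisfies $H(\dot\pi-A)=D-\dot\zeta$, so (\ref{L2}) becomes
\be
\frac{{\cal L}_2}{a^3M_P^2}=\Gamma D^2+\mu\epsilon\left[\gamma^2(\dot\zeta-D)^2-c^2p^2(\zeta-\psi)^2\right]+p^2\left[\xi\psi^2+2\xi A\psi+\frac\alpha2A^2\right],
\label{L2z}
\ee
with $D=\dot\psi-HA+\epsilon H(\psi-\zeta)$. We work to leading order in $\epsilon$ and in the rates of change of $\dot\phi$, $c$ and $\gamma$ per e-fold, holding $\lambda$, $\xi$, $\alpha$, $c$ and $\gamma$ fixed.

Outside the horizon the gradient terms drop out, and we may use $D$ in place of $A$ as the auxiliary field. Eliminating it leaves a positive multiple of $\dot\zeta^2$. Hence $\zeta$ tends to a constant, $D\to0$ and $A\to\dot\pi$. Equation (\ref{kh}) becomes
\be
\ddot\pi+H\dot\pi=\varkappa H^2\pi\,,\qquad\varkappa\equiv\frac{2\epsilon(\xi-\mu c^2)}\alpha\,,
\ee
so that $\pi\propto a^s$ with $s(s+1)=\varkappa$. The velocity of the inflaton frame relative to $u^\mu$ is $p\pi$. It decays, along with the neglected gradient terms, when $\varkappa<2$, which holds for small $\epsilon$. This mode is the counterpart of the isocurvature mode of \cite{ASG}.

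To find the amplitude, rescale $\zeta$ by $\epsilon^{-1/2}$ in (\ref{L2z}). Every term that mixes it with $\psi$ or $A$ is then of order $\sqrt\epsilon$, and affects its spectrum at relative order $\epsilon$. What remains is
\be
{\cal L}_\zeta=a^3\mu M_P^2\,\epsilon\gamma^2\left(\dot\zeta^2-c_s^2p^2\zeta^2\right).
\ee
A Lagrangian $a^3C(\dot\zeta^2-c_s^2p^2\zeta^2)$ has the Bunch-Davies spectrum $H^2/(8\pi^2Cc_s^3)$. Using (\ref{friedmann}), and treating the tensors in the same way, we obtain
\be
{\cal P}_\zeta=\frac{H^4}{4\pi^2\dot\phi^2c^3}\,,\qquad{\cal P}_T=\frac{2H^2}{\pi^2M_P^2\xi^{3/2}}\,,\qquad\frac{{\cal P}_T}{{\cal P}_\zeta}=\frac{16\,\mu\,\epsilon}\gamma\left(\frac c{\sqrt\xi}\right)^3 .
\label{spectra}
\ee
At given $H$ and $\dot\phi$, the scalar power is larger by $(\sqrt\xi/c)^3\propto r^{-3(z-1)}$ than it would be with the sound speed of \cite{AFKN}. The tilts are
\be
n_s-1=-4\epsilon-\frac{2\ddot\phi}{H\dot\phi}-3(z-1)\frac{\dot r}{Hr}\,,\qquad n_T=-2\epsilon\,.
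\ee

The same limit determines the non-Gaussianity. At any order in $\pi$, the source that the brane fluctuations exert on $g_{\mu\nu}$ and $u^\mu$ is proportional to $\gamma\dot\phi^2=2\mu\epsilon M_P^2H^2$. The response of these fields therefore vanishes as $\epsilon\to0$, and their own vacuum fluctuations are smaller than $\zeta$ by $\sqrt\epsilon$. The leading correlators are those of (\ref{P}) on a fixed de Sitter background with constant $c$.

The rescaling ${\bf x}=c\,\tilde{\bf x}$, $\tilde\phi=c^{3/2}\phi$, $\tilde f=f/c^3$ turns this action into the ordinary DBI action with the same $\gamma$. The leading correlators of $\zeta$ are thus those of ordinary DBI inflation with the same $\gamma$ and ${\cal P}_\zeta$. The known bispectrum \cite{DBI,CHKS} then gives, in the Planck sign convention,
\be
f_{NL}^{\rm eq}=-\frac{35}{108}\,(\gamma^2-1)=-\frac{35}{108}\left(\frac{c^2}{c_s^2}-1\right),
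\label{fnl}
\ee
up to slow-variation corrections.

In single-clock inflation, a small sound speed forces interactions of order $1/c_s^2$ \cite{EFT}. Here it does not, because $u^\mu$ provides a second rest frame. A slowly moving brane deep in the throat has $c_s\ll1$ and a tensor-to-scalar ratio suppressed by $c_s^3$, while (\ref{fnl}) remains small.

\section{Summary and Discussions}
\label{summary}

The flux that supports a Lifshitz throat changes the low-energy theory at leading order. The complete action (\ref{total}) contains the extra scalar anticipated in \cite{AFN}. In any compactification of the form (\ref{S5}) that admits a flat expanding universe with positive energy, this scalar is a ghost. For the pure throat, the boundary term $S_b$ removes the problem exactly when (\ref{threshold}) holds. The completed model has a propagating inflaton with the predictions (\ref{spectra}) and (\ref{fnl}).

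These results have three limitations. First, the no-go result concerns the five-dimensional class (\ref{S5}). It does not cover throats supported by higher-curvature terms, or reductions in which angular modes are sourced.

Second, the completion is an effective theory below the mass gap. We have not derived $S_b$ from string theory, and we have not imposed the present-day bounds on Lorentz violation, which depend on where the Standard Model is located.

Third, the reduction requires $H$ to lie below the gap, which is at most of order $r_0^z$. The brane velocity satisfies
\be
\sqrt{1-\gamma^{-2}}=\frac H{r^z}\,\left|\frac{\dot r}{Hr}\right| .
\ee
Slow variation within the controlled range therefore implies $\gamma\simeq1$. This is the Lifshitz form of the problem identified for AdS throats in \cite{Chen}. Our formulas with $\gamma\gg1$ are results about the four-dimensional action, as are those of \cite{AFN,AFKN}, and they do not establish a five-dimensional solution in that regime. The no-go result is unaffected, since the ghost is already present in the vacuum reached after inflation.

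\appendix

\section{Gravitational Dimensional Reduction}
\label{gdr}

Take an orthonormal frame of $g_{\mu\nu}$ with $e_0=u$ and $[e_A,e_B]=C_{AB}{}^Ce_C$. Up to a divergence,
\be
{}^{(4)}R=-\frac14C_{ABC}C^{ABC}-\frac12C_{ABC}C^{ACB}+C_{AB}{}^BC^{AC}{}_C\,.
\ee
The corresponding frame of $\hat g_{\mu\nu}$ is $(e_0/\tau,\,e_i/\sigma)$. Since $\tau$ and $\sigma$ do not depend on $x^\mu$, the structure functions scale as
\be
\hat C_{0i}{}^j=\frac{C_{0i}{}^j}\tau\,,\qquad\hat C_{ij}{}^0=\frac\tau{\sigma^2}\,C_{ij}{}^0\,,\qquad\hat C_{0i}{}^0=\frac{C_{0i}{}^0}\sigma\,,\qquad\hat C_{ij}{}^k=\frac{C_{ij}{}^k}\sigma\,.
\ee

The terms quadratic in $C_{0i}{}^j$ sum to $C_{0(ij)}C_{0(ij)}-(C_{0ii})^2=K_{\mu\nu}K^{\mu\nu}-K^2$, and they scale as $\tau^{-2}$. The term quadratic in $C_{ij}{}^0$ is $\frac14C_{ij0}C_{ij0}=\omega_{\mu\nu}\omega^{\mu\nu}$, and it scales as $\tau^2/\sigma^4$. All remaining terms, including the products $C_{0i}{}^jC_{ij}{}^0$, scale as $\sigma^{-2}$. Their sum is $\cR$ by definition. This proves (\ref{Rhat}), which is equivalent to the metric redefinition formula of \cite{Foster}.

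The four-dimensional components of the field strength are
\be
F_{\mu\nu}=\tau Q\,(2\omega_{\mu\nu}-u_\mu a_\nu+u_\nu a_\mu)\,.
\ee
Contracting with the inverse of $\hat g_{\mu\nu}$ gives (\ref{Fhat}).

\section{Perturbation of the Action}
\label{quad}

Write $M_c^2=\mu M_P^2$ and $b=\partial_iN^i$. The kinetic terms of (\ref{total}) equal $\frac12M_P^2\Sigma_{ij}\Sigma^{ij}-\frac13M_c^2K^2$, where $\Sigma_{ij}$ is the traceless part of $K_{ij}$ and
\be
K=\frac1N\left[3(H+\dot\psi)-e^{-3\psi}\partial_i\big(e^{3\psi}N^i\big)\right].
\ee
The scalar quadratic terms fall into three groups. We quote each divided by $a^3$.

The terms without spatial derivatives are invariant under a separate time reparametrization at each point. We can therefore evaluate them at $\pi=0$, and then restore $\pi$ by $\psi\to\zeta$ and $A\to A-\dot\pi$. At $\pi=0$ they come from $e^{3\psi}[-3M_c^2(H+\dot\psi)^2/N+NP]$, where
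\be
NP=P_0-\rho A+\tfrac12\gamma^3\dot\phi^2A^2+\dots
\ee
The background equations (\ref{friedmann}) remove all but two squares, leaving
\be
-3M_c^2D^2+M_c^2\,\epsilon H^2\gamma^2(\dot\pi-A)^2\,.
\ee

The terms with the shift follow from the expression for $K$, from $\Sigma_{ij}\Sigma^{ij}\to\frac23b^2$, and from $u^\mu\partial_\mu\phi=(\dot\phi-N^i\partial_i\phi)/N$. They are
\be
2M_c^2(\dot\psi-HA)\,b+\gamma\dot\phi^2\pi b-\tfrac12M_P^2(\lambda-1)b^2=2M_c^2Db-\tfrac12M_P^2(\lambda-1)b^2\,.
\ee

The gradient terms follow from ${}^{(3)}R=-a^{-2}e^{-2\psi}[4\partial^2\psi+2(\partial\psi)^2]$, from $a_i=\partial_i\ln N$ and from (\ref{P}). They are
\be
M_P^2p^2\left(\xi\psi^2+2\xi A\psi+\tfrac12\alpha A^2\right)-M_c^2\,\epsilon H^2c^2p^2\pi^2\,.
\ee
The shift equation gives $b=\Gamma D$. The coefficient of $D^2$ is then $M_c^2(\Gamma-3)=M_P^2\Gamma$, which proves (\ref{L2}).

For the vector modes at short distances, take the coframe $e^0=\md t-v_i\md x^i$, $e^i=\md x^i+n_i\md t$, with $v_i$ and $n_i$ transverse. At quadratic order,
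\be
K_{\mu\nu}K^{\mu\nu}=\tfrac12p^2n^2,\quad\omega_{\mu\nu}\omega^{\mu\nu}=\tfrac12p^2v^2,\quad a_\mu a^\mu=\dot v^2,\quad{}^{(4)}R=\tfrac12p^2(n+v)^2 .
\ee
Hence $\cR=p^2\,n\cdot v$. Eliminating $n=-\xi v$ leaves $\frac12M_P^2[\alpha\dot v^2-\frac12(\xi^2-\beta)p^2v^2]$, which gives (\ref{cV}).

\section{Checks in Five Dimensions}
\label{checks}

We test the reduction for the pure throat, with $M_0=M_b=0$, against Einstein equations that were not used in deriving it.

\emph{The $y\mu$ equations.} Let $\hat u_\mu=\tau u_\mu$. On (\ref{moduli}) one has $\cK^\mu{}_\nu=\delta^\mu_\nu-(z-1)\hat u^\mu\hat u_\nu$, so the Codazzi identity gives
\be
{}^{(5)}R_{y\mu}=-(z-1)\left(Ku_\mu+a_\mu\right).
\ee
The source is
\be
\tfrac12\left(F_{y\nu}F_\mu{}^\nu+WB_yB_\mu\right)=-\tfrac12zq^2a_\mu+\tfrac12q\tau WB_y\,u_\mu\,.
\ee
Since $zq^2=2(z-1)$, the two agree exactly when $B_y$ is given by (\ref{By}). With $B_y=0$ they would force $(z-1)H=0$ on an FRW background.

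\emph{The $yy$ equation.} This is the constraint
\be
\cK^2-\cK_{\mu\nu}\cK^{\mu\nu}+\tfrac12E^2-\tfrac12WQ^2+\cV=\hat R-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12WB_y^2\,.
\label{yy}
\ee
Place a fluid with density $\rho$ and pressure $P$ on the UV end. The junction conditions for the time and mean spatial components $k_t$, $k_s$ of $\cK^\mu{}_\nu$ are
\be
6k_s=U_+-Q\,\partial_QU_++2\kappa^2\rho\,,\qquad6k_t+12k_s=3U_+-6\kappa^2P\,,\qquad E=\partial_QU_+\,.
\ee
Linearize the left side of (\ref{yy}) about $k_t=z$, $k_s=1$, $Q=q$. It becomes
\be
z\,\delta(6k_s)+\delta(6k_t+12k_s)+zq\,\delta E-3zq\,\delta Q=2\kappa^2(z\rho-3P)\,,
\ee
where all terms in $\delta Q$ have cancelled. For $\omega_{\mu\nu}=0$ this gives
\be
2\kappa^2(z\rho-3P)={}^{(4)}R+\frac{z-1}3K^2+\frac{z-1}z\,a_\mu a^\mu\,.
\label{trace}
\ee

On an FRW background the right side is $6\dot H+3(z+3)H^2$. With energy conservation, Eq.~(\ref{trace}) integrates to
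\be
3H^2=2\kappa^2\rho+\text{const}\times a^{-(z+3)}\,.
\ee
The last term is the Lifshitz form of dark radiation. The first requires $\mu M_P^2=1/(2\kappa^2)$. This is the value given by (\ref{pure}) and (\ref{mu}) for a long throat with $z<3$. The uncorrected value $M_P^2=1/[(3-z)\kappa^2]$ passes this test only at $z=1$.

For vacuum perturbations, Eq.~(\ref{trace}) reduces to ${}^{(4)}R=4p^2\psi+2p^2A+2\dot K=0$. The lapse and shift equations give $A=-2z\psi/(z-1)$ and $K=(3-\Gamma)\dot\psi=6\dot\psi/(z-1)$. Therefore
\be
\ddot\psi=\tfrac13\,p^2\psi\,,
\ee
which confirms the long-throat limit of (\ref{third}).

\end{document}
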